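\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem*{thmmain}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathsf V}
\newcommand{\E}{\mathsf E}
\newcommand{\hp}{\mathsf H^2}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\PSL}{\mathsf{PSL}(2,\R)}
\newcommand{\Prop}{\mathsf{Proper}}
\newcommand{\Cr}{\mathsf{Crooked}}
\newcommand{\St}{\mathsf{Strip}}
\newcommand{\HH}{H^1(\Gamma,\V)}
\newcommand{\Arcs}{\mathscr A}
\newcommand{\Cone}{\mathscr C}
\newcommand{\K}{\mathscr K}
\newcommand{\Q}{\mathscr Q}
\newcommand{\T}{\mathscr T}
\newcommand{\Words}{\Omega}
\newcommand{\Half}{\mathcal H}
\newcommand{\ival}[2]{(\!(#1,#2)\!)}

\begin{document}

\title[Margulis spacetimes without crooked domains]
{Higher-dimensional Margulis spacetimes without crooked fundamental domains}
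\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-dimensional Margulis spacetime with convex cocompact linear
holonomy has a fundamental domain bounded by crooked planes. Over a
three-holed sphere, the deformation space has finitely many sides. We
show that both statements fail in every dimension $4n-1\ge 7$. Let
$\Sigma$ be an oriented surface with boundary, other than the one-holed
torus. Then every positive Anosov representation of $\pi_1(\Sigma)$ in
$\SO(2n,2n-1)$ has an open cone of proper affine deformations which are
not strip deformations and have no crooked fundamental domain modeled on
$\Sigma$. For every convex cocompact Fuchsian linear part, on any
$\Sigma$, the cone of proper deformations cannot be defined by finitely
many polynomial inequalities. These results answer questions of Burelle
and \v Zager Korenjak, and of \v Zager Korenjak.
\end{abstract}

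\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\V=\R^{2n,2n-1}$ and let $\E$ be the corresponding affine space.
By a {\em Margulis spacetime\/} of dimension $4n-1$ we mean a quotient
of $\E$ by a nonabelian free group $\Gamma$ of isometries acting
properly. Margulis~\cite{Margulis} found the first examples, with $n=1$.
Abels, Margulis and Soifer~\cite{AMS} constructed examples for all $n$.
Once the linear part
$$
\Gamma\xrightarrow{\ \rho\ }\SO(2n,2n-1)
$$
is fixed, the {\em affine deformations\/} of $\rho$ are classified by
$\HH$. Those which act properly form a cone $\Prop\subset\HH$.

For $n=1$ and convex cocompact $\rho$ this cone is well understood.
Drumm~\cite{Drumm} built fundamental domains bounded by {\em crooked
planes}. Charette, Drumm and Goldman proved that all proper deformations
have such domains when $\Gamma$ has rank two~\cite{CDG1,CDG2,CDG3}. They
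also showed that each half of $\Prop$ has three sides for the three-holed
sphere and four sides for the two-holed cross-surface. Danciger,
Gu\'eritaud and Kassel~\cite{DGK1} proved the Crooked Plane Conjecture
for all convex cocompact linear parts, by showing that every proper
deformation is an infinitesimal {\em strip deformation}.

Much of this picture has been carried to higher dimensions.
Smilga~\cite{Smilga} built fundamental domains for strongly contracting
groups. Now let $\Gamma=\pi_1(\Sigma)$, where $\Sigma$ is a compact
connected oriented surface with nonempty boundary and $\chi(\Sigma)<0$.
The natural replacements for hyperbolic structures on $\Sigma$ are the
{\em positive\/} representations of Fock and Goncharov~\cite{FG}. The
simplest are the {\em Fuchsian\/} ones, which factor through the
irreducible representation of $\PSL$.
\v Zager Korenjak~\cite{ZK} defined strip deformations of Fuchsian
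representations. Burelle and Treib~\cite{BT} defined crooked halfspaces
in dimension $4n-1$. Burelle and \v Zager Korenjak~\cite{BZ} then defined
strip deformations of every positive Anosov representation. They proved
that these are proper when the arcs fill $\Sigma$ and, under a slightly
stronger hypothesis, that they have crooked fundamental domains.

\medskip

Two questions were left open.
\begin{itemize}
\item
As the arcs and the auxiliary flags vary, do the strip deformations give
all proper deformations of a positive linear part
\cite[Question~1.3]{BZ}? This is the route proposed there to crooked
fundamental domains for all of them.
\item
For a Fuchsian representation of the three-holed sphere, is $\Prop$
determined by finitely many inequalities~\cite{ZK}?
\end{itemize}
For $n=1$ the answer to both is yes. We show that for every $n\ge2$ the
answer to both is no.

Write $\St\subset\HH$ for the set of strip deformations of \cite{BZ}.
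Write $\Cr$ for the set of deformations admitting disjoint crooked
halfspaces modeled on some filling system of arcs in $\Sigma$
(Definition~\ref{def:crooked}). Both sets are taken to be invariant under
$u\mapsto -u$.

\begin{thmmain}
Let $n\ge2$ and let $\rho:\pi_1(\Sigma)\to\SO(2n,2n-1)$ be a positive
Anosov representation.
\begin{enumerate}
\item
If $\Sigma$ is not the one-holed torus, then $\Prop$ contains a nonempty
open cone disjoint from $\Cr\cup\St$.
\item
If $\rho$ is Fuchsian, then $\Prop$ is not semialgebraic. If $\Sigma$
has at least two boundary components, the same holds for all $\rho$ in a
neighborhood of the Fuchsian representations.
\end{enumerate}
\end{thmmain}

Thus the analogue of the Crooked Plane Conjecture fails in each dimension
$7,11,15,\dots$, and over the three-holed sphere it fails for
{\em every\/} positive Anosov linear part. We do not decide (1) for the
one-holed torus, or (2) for positive representations far from the
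Fuchsian ones. The theorem says nothing against the topological tameness
of the quotients. Crooked domains were previously known to fail for some
proper actions on anti-de Sitter $3$-space~\cite{DGK2}, and for some
Coxeter extensions in dimension three~\cite{GL}.

The method comes from \cite{CDG2}. There, each side of an ideal polygon
carries a quadrant of translations, spanned by null vectors at its two
ends. A Margulis invariant becomes a sum of terms of known sign, and one
reaches the boundary of $\Prop$ by making these terms vanish. We use the
same bookkeeping in two ways.

For (2), we replace the null vectors by second-order jets at the two ends
of an arc. The contribution of a crossing geodesic is then an explicit
sum of nonnegative terms, and it can be made to vanish on exactly one
prescribed geodesic. This is impossible when $n=1$.

For (1), we show that disjoint crooked halfspaces force each term to be
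nonnegative on an {\em open\/} set of flags, and not just on the limit
set. A term which vanishes must then vanish identically. On a three-holed
sphere, this confines the supporting hyperplanes of $\Prop$ that crooked
deformations can reach to three subspaces of dimension at most four. But
$\HH$ has dimension at least seven.

\section{Surfaces and positive representations}

This section fixes notation for the surface and for the linear holonomy.
Throughout,
$$
k=2n-1,\qquad \dim\V=2k+1,
$$
and the inner product on $\V$ is written $v\cdot w$. We choose an origin
and identify $\E$ with $\V$.

\subsection{Arcs and Schottky bases}\label{sec:arcs}
Realize $\Gamma$ as a convex cocompact subgroup of $\PSL$ uniformizing
the interior of $\Sigma$. Its limit set $\Lambda$ is a Cantor set, whose
complementary intervals we call {\em gaps}. The endpoints of the gaps are
the fixed points of the peripheral elements. The attracting and repelling
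fixed points of $\gamma\ne1$ are $\gamma^+$ and $\gamma^-$.

An {\em arc\/} is a geodesic of $\hp$ with both ends outside $\Lambda$.
An {\em arc system\/} $\Arcs$ is a union of finitely many $\Gamma$-orbits
of arcs whose closures in $\hp\cup\partial\hp$ are pairwise disjoint. The
components of the complement are its {\em tiles}. It is {\em filling\/}
if the axis of every nontrivial element of $\Gamma$ crosses an arc.

An arc system which cuts $\Sigma$ into a single disc gives a free basis
of $\Gamma$, which we call a {\em Schottky basis}. A {\em letter\/} is a
basis element or its inverse. The letters $s$ index disjoint halfplanes
$h_s$, and $s$ maps the exterior of $h_{s^{-1}}$ onto $h_s$. Points of
$\Lambda$ are infinite reduced words. Those beginning with $s$ form the
set $\Lambda_s=\Lambda\cap\partial h_s$.

If $\Sigma$ has genus $g$ and $b$ boundary components, it is a disc with
$g$ linked pairs of bands and $b-1$ further bands attached. The
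corresponding Schottky basis has two properties that we need.
\begin{itemize}
\item If $b\ge2$, one of the generators is peripheral.
\item If $(g,b)\neq(1,1)$, two of the generators are unlinked, and so
they generate the group of a three-holed sphere.
\end{itemize}

The group of a three-holed sphere is $\langle A,B,C\mid ABC=1\rangle$,
with $A,B,C$ peripheral. A {\em seam\/} is a simple arc joining two
different boundary components; there are three up to isotopy. Cutting
along the two seams which end on $C$ gives the Schottky basis $(A,B)$.
The bases $(B,C)$ and $(C,A)$ arise in the same way.

\subsection{Flags and neutral vectors}
The facts about oriented flags that we use are collected in the Appendix.
Positive triples define a partial cyclic order on oriented flags, with
open intervals $\ival FG$. An oriented-transverse pair $(F,G)$ of
isotropic flags has a {\em neutral vector\/} $\nu(F,G)$. It is a unit
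vector spanning the orthogonal complement of $F^{(k)}\oplus G^{(k)}$,
and
\begin{equation}\label{eq:nu}
\nu(gF,gG)=g\,\nu(F,G),\qquad \nu(G,F)=-\nu(F,G)
\end{equation}
for $g\in\SO(2n,2n-1)$.

A representation $\rho$ is {\em positive Anosov\/} if there is a
continuous equivariant map $\xi$ from $\Lambda$ to oriented isotropic
flags which sends counterclockwise triples to positive triples. Then
$\rho(\gamma)$ has distinct positive eigenvalues for $\gamma\neq1$, with
attracting flag $\xi(\gamma^+)$. We fix such a $\rho$ and abbreviate
$$
\nu(x,y):=\nu\big(\xi(x),\xi(y)\big)
$$
for distinct $x,y\in\Lambda$. The restriction of $\rho$ to a finitely
generated nonabelian subgroup is again positive Anosov.

\section{Cocycles and their Margulis invariants}

We now describe $\Prop$ as the dual of a cone of Margulis invariants.
Then we study the deformations supported on a single arc, which are the
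building blocks for the rest of the paper.

\subsection{The cone of Margulis invariants}
A cocycle $u:\Gamma\to\V$ defines the affine action
$p\mapsto\rho(\gamma)p+u(\gamma)$. We use the same letter for a cocycle
and its class. The {\em Margulis invariant\/} of $\gamma\ne1$ is the
linear functional on $\HH$ given by
$$
\mu_\gamma(u):=u(\gamma)\cdot\nu(\gamma^+,\gamma^-).
$$
It depends only on the conjugacy class of $\gamma$, and
$\mu_{\gamma^{-1}}=\mu_\gamma$ by \eqref{eq:nu}. Fix a Schottky basis,
and let $|\gamma|$ be the cyclically reduced word length.

The following criterion is due to Goldman, Labourie and
Margulis~\cite{GLM} for Fuchsian $\rho$, and to Ghosh and
Treib~\cite{GT} in general.

\begin{thm}\label{thm:criterion}
The deformation $u$ is proper if and only if the numbers
$\mu_\gamma(u)/|\gamma|$, for $\gamma\neq 1$, have a common sign and are
bounded away from zero.
\end{thm}

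Let $\Words$ be the space of bi-infinite reduced words
$\omega=(\omega_i)_{i\in\mathbb Z}$, with the shift $\sigma$. A word has
two endpoints in $\Lambda$:
$$
\omega^+=\omega_0\omega_1\cdots,\qquad
\omega^-=\omega_{-1}^{-1}\omega_{-2}^{-1}\cdots.
$$
Put $\nu(\omega)=\nu(\omega^+,\omega^-)$. Since
$(\sigma\omega)^\pm=\omega_0^{-1}\omega^\pm$, we have
\begin{equation}\label{eq:shift}
\nu(\sigma\omega)=\rho(\omega_0)^{-1}\nu(\omega).
\end{equation}
For a cocycle $u$ and a $\sigma$-invariant probability measure $m$,
define
$$
f_u(\omega):=u(\omega_0)\cdot\nu(\omega),\qquad
\mu_m(u):=\int f_u\,dm .
$$
By \eqref{eq:shift}, $\mu_m$ vanishes on coboundaries. By
\eqref{eq:shift} and the cocycle identity, the sum of $f_u$ over one
period of the periodic word of $\gamma$ is $\mu_\gamma(u)$.

The functionals $\mu_m$ form a compact convex set $\K\subset\HH^*$.
Measures on periodic orbits are dense among invariant
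measures~\cite{Sigmund}, so $\K$ is the closure of the set of all
$\mu_\gamma/|\gamma|$. Theorem~\ref{thm:criterion} therefore says that
$\Prop=\Prop_+\cup-\Prop_+$, where
$$
\Prop_+:=\{u\mid\mu(u)>0\text{ for all }\mu\in\K\}
$$
is an open convex cone.

\subsection{Deformations along one arc}
Let $Z$ be a basis element and $v\in\V$. Let $u_{Z,v}$ be the cocycle
with value $v$ on $Z$ and value $0$ on the other basis elements. The
compact set
$$
D_Z:=\Lambda_Z\times(\Lambda\setminus\Lambda_Z)
$$
parametrizes the geodesics with ends in $\Lambda$ which cross the arc
bounding $h_Z$. Define
$$
e(\omega):=
\begin{cases}
(\omega^+,\omega^-)&\text{if }\omega_0=Z,\\
\big((\sigma\omega)^-,(\sigma\omega)^+\big)&\text{if }\omega_0=Z^{-1}.
\end{cases}
$$
This maps each of the two cylinders $\{\omega_0=Z^{\pm1}\}$ bijectively
onto $D_Z$.

\begin{lemma}\label{lem:onearc}
Let $u=u_{Z,v}$. Then $f_u(\omega)=v\cdot\nu\big(e(\omega)\big)$ if
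$\omega_0=Z^{\pm1}$, and $f_u(\omega)=0$ otherwise. Moreover there is a
vector $v_Z$ such that $v_Z\cdot\nu>0$ on $D_Z$.
\end{lemma}

\begin{proof}
The formula is clear unless $\omega_0=Z^{-1}$. In that case it follows
from $u(Z^{-1})=-\rho(Z)^{-1}v$, together with \eqref{eq:nu} and
\eqref{eq:shift}.

Two gaps adjoin $\Lambda_Z$. Let $(r,r')$ follow it and $(l',l)$ precede
it, in counterclockwise order. Choose flags $P\in\ival{\xi(r)}{\xi(r')}$
and $Q\in\ival{\xi(l')}{\xi(l)}$. By Lemma~\ref{lem:order}, the quadruple
$(\xi(x),P,\xi(y),Q)$ is positive for every $(x,y)\in D_Z$. Let $v_Z$ be
a positive vector of $P^{(1)}$ minus a positive vector of $Q^{(1)}$, and
apply Lemma~\ref{lem:quadrant}.
\end{proof}

The vector $v_Z$ lies in the analogue of one of the quadrants of
\cite{CDG2}. Summing over the basis gives a cocycle
$$
u_+:=\sum_Z u_{Z,v_Z}
$$
with $f_{u_+}>0$ everywhere. So $u_+\in\Prop_+$, as in \cite{BZ}. It
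follows that the cone
$$
\Cone:=\R_{\ge0}\,\K
$$
is closed and contains no line. It is the closed convex cone spanned by
the $\mu_\gamma$, so it does not depend on the basis. If $u$ is
nonnegative on $\Cone$, then $u+\epsilon u_+\in\Prop_+$ for all
$\epsilon>0$. Hence $\Cone$ and the closure of $\Prop_+$ are dual cones.

\subsection{Extending from a subsurface}

\begin{lemma}\label{lem:extend}
Let $\Gamma_0$ be generated by at least two elements of a Schottky basis
of $\Gamma$. Every class in $\Prop_+(\Gamma_0)$ is the restriction of a
class in $\Prop_+(\Gamma)$.
\end{lemma}

\begin{proof}
Represent the class by a cocycle, and extend it to a cocycle $u_1$ which
vanishes on the remaining basis elements. Let $u_2$ be the sum of
$u_{Z,v_Z}$ over those remaining elements $Z$. Then $u_2$ vanishes on
$\Gamma_0$.

By Lemma~\ref{lem:onearc}, $\mu_m(u_2)\ge0$ for every $m$. Equality holds
only if $m$ is carried by words in the letters of $\Gamma_0$, and then
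$\mu_m(u_1)>0$. Since $\K$ is compact, $u_1+Mu_2$ is positive on $\K$ for
large $M$.
\end{proof}

\section{Infinite-sided deformation spaces}

This section proves part (2) of the Main Theorem. We exhibit a supporting
hyperplane which is tangent to $\Cone$ to infinite order. A similar
flatness occurs for the stable norm of a one-holed torus~\cite{MR}.

\subsection{A flat point of the cone}
Let $X$ and $Z$ be distinct elements of a Schottky basis, and put
$$
z_*:=(ZX^+,X^-)\in D_Z .
$$
This is the pair of endpoints of the word $\cdots XXZXX\cdots$. Call
$v\in\V$ a {\em supporting vector\/} at $z_*$ if the function $v\cdot\nu$
vanishes at $z_*$ and is positive on the rest of $D_Z$.

\begin{prop}\label{prop:flat}
If there is a supporting vector at $z_*$, then $\Prop$ is not
semialgebraic.
\end{prop}

\begin{proof}
Let $v$ be such a vector, and put $u=u_{Z,v}$ and $u'=u_{Z,v_Z}$. By
Lemma~\ref{lem:onearc}, both are nonnegative on $\Cone$.

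Suppose that $\mu_m(u)=0$. Then the restriction of $m$ to
$\{\omega_0=Z^{\pm1}\}$ is carried by the two words in $e^{-1}(z_*)$.
Neither is periodic, so neither is an atom of $m$. Therefore
$m\{\omega_0=Z^{\pm1}\}=0$, and $\mu_m(u')=0$. We have shown that
\begin{equation}\label{eq:zeros}
\mu\in\Cone\ \text{ and }\ \mu(u)=0\quad\Longrightarrow\quad\mu(u')=0 .
\end{equation}

Assume now that $\Prop$ is semialgebraic. Then so is its component
$\Prop_+$. By the Tarski--Seidenberg theorem, so are the dual cone
$\Cone$ and its compact base
$$
\Cone_1:=\{\mu\in\Cone\mid\mu(u_+)=1\}.
$$
The \L ojasiewicz inequality \cite[\S2.6]{BCR} states that if $\phi,\psi$
are continuous semialgebraic functions on a compact semialgebraic set and
$\phi^{-1}(0)\subset\psi^{-1}(0)$, then $|\psi|^p\le M|\phi|$ for some
positive $p$ and $M$. By \eqref{eq:zeros} this gives
\begin{equation}\label{eq:Loj}
\mu(u')^p\le M\mu(u)\qquad\text{for all }\mu\in\Cone_1 .
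\end{equation}

We test \eqref{eq:Loj} on $\gamma_j=ZX^j$. The letter $Z$ occurs once in
this word, so
$$
\mu_{\gamma_j}(u)=v\cdot\nu(\gamma_j^+,\gamma_j^-),\qquad
\mu_{\gamma_j}(u')\ge\min_{D_Z}\,v_Z\cdot\nu>0 .
$$
Now $\gamma_j^+\in ZX^j\Lambda_Z$ and
$\gamma_j^-\in X^{-j}\Lambda_{Z^{-1}}$. The sets $\xi(\Lambda_{Z^{\pm1}})$
are compact and consist of flags transverse to $\xi(X^+)$ and $\xi(X^-)$.
Hence $\xi(\gamma_j^+)\to\xi(ZX^+)$ and $\xi(\gamma_j^-)\to\xi(X^-)$
exponentially fast. Since $\nu$ is a smooth function of the two flags and
$v\cdot\nu(z_*)=0$, the numbers $\mu_{\gamma_j}(u)$ decay exponentially.

Finally, $\mu_{\gamma_j}(u_+)$ is comparable to $j$. So at the point
$\mu_{\gamma_j}/\mu_{\gamma_j}(u_+)$ of $\Cone_1$, the left side of
\eqref{eq:Loj} is at least a constant times $j^{-p}$, while the right
side is exponentially small. This is a contradiction.
\end{proof}

\subsection{Second-order strips}
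Suppose that $\rho$ is Fuchsian. Then $\V$ is the space of binary forms
of degree $2k$, which we write as polynomials in one variable $t$. The
map $\xi$ extends $\PSL$-equivariantly to the whole circle.

For distinct $x,y\in\partial\hp$, let $q_{x,y}$ be the quadratic form of
discriminant $1$ which vanishes at $x$ and $y$ and is positive on the
counterclockwise interval from $x$ to $y$. The stabilizer of $(x,y)$
fixes only the multiples of $q_{x,y}^k$ in $\V$, and $\PSL$ is transitive
on pairs. Therefore
\begin{equation}\label{eq:power}
\nu(x,y)=\kappa\,q_{x,y}^k
\end{equation}
for a constant $\kappa\neq0$.

\begin{lemma}\label{lem:squares}
Let $\rho$ be Fuchsian and $n\ge2$. Given an arc and a geodesic $z_*$
crossing it, there is $v\in\V$ with the following property. On the
geodesics which cross the arc in the same direction as $z_*$, the
function $v\cdot\nu$ vanishes at $z_*$ and is positive elsewhere.
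\end{lemma}

\begin{proof}
Apply an element of $\PSL$ so that the arc joins $0$ to $\infty$ and the
geodesics in question are the pairs $x<0<y$. Then
$$
q_{x,y}=\frac{(t-x)(y-t)}{y-x}=a+bt-ct^2,
$$
where $a>0$, $c>0$ and $b^2+4ac=1$. After rescaling $t$ we may assume
that $a=c$ at $z_*$. Let $\beta$ be the value of $b/a$ there.

Recall that $k$ is odd and $k\ge3$. Up to nonzero constant factors, the
coefficients of $1,t,t^2$ in $q_{x,y}^k$ are
$$
a^k,\qquad a^{k-1}b,\qquad (k-1)a^{k-2}b^2-2a^{k-1}c .
$$
The coefficients of $t^{2k},t^{2k-1},t^{2k-2}$ are, again up to nonzero
constants, the same expressions with $a$ and $c$ exchanged. By
\eqref{eq:power} and the nondegeneracy of the inner product, every linear
combination of these six functions has the form $v\cdot\nu(x,y)$.

Take the combination
$$
\big[(k-1)a^{k-2}b^2-2a^{k-1}c\big]-2(k-1)\beta\,a^{k-1}b
+\big((k-1)\beta^2+2\big)a^k,
$$
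and add to it the same expression with $a$ and $c$ exchanged. The sum is
\begin{multline}\label{eq:squares}
(k-1)\Big(a^{k-2}(b-\beta a)^2+c^{k-2}(b-\beta c)^2\Big)\\
+2(a-c)\big(a^{k-1}-c^{k-1}\big).
\end{multline}
Every term is nonnegative. The sum vanishes exactly when $a=c$ and
$b=\beta a$. Since $b^2+4ac=1$, this happens only at $z_*$.
\end{proof}

When $n=1$, the expression \eqref{eq:squares} is identically zero. For
$n\geq 2$, Lemma~\ref{lem:squares} and Proposition~\ref{prop:flat} prove
the first assertion of part (2).

\subsection{Nearby representations}
If $\Sigma$ has at least two boundary components, we may choose the
generator $X$ to be peripheral. The second assertion of part (2) then
follows from Proposition~\ref{prop:flat} and the next lemma.

\begin{lemma}
Let $n\ge2$, let $\rho_0$ be Fuchsian, and let $X$ be peripheral. Every
$\rho$ sufficiently close to $\rho_0$ has a supporting vector at $z_*$.
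\end{lemma}

\begin{proof}
We first improve the supporting vector for $\rho_0$. Since $X$ is
peripheral, $ZX^+$ and $X^-$ are endpoints of gaps. So there are local
coordinates $t_1,t_2$ on the circle, centered at these two points, which
are nonnegative on $\Lambda$. By \eqref{eq:power}, the vectors
$\nu,\partial_1\nu,\partial_2\nu$ at $z_*$ are linearly independent.
Choose $v_1$ so that at $z_*$
$$
v_1\cdot\nu=0,\qquad v_1\cdot\partial_1\nu=v_1\cdot\partial_2\nu=1 .
$$
Let $v_0$ be the vector from Lemma~\ref{lem:squares}. The function
$v_0\cdot\nu$ has a critical point at $z_*$. For small $\epsilon>0$, the
vector $v=v_0+\epsilon v_1$ is therefore supporting, and both partial
derivatives of $v\cdot\nu$ at $z_*$ equal $\epsilon$.

Representations $\rho$ near $\rho_0$ are positive Anosov, and their
boundary maps depend continuously on $\rho$ in the uniform
topology~\cite{BT,GW}. Write $\nu_\rho$ for their neutral vectors, and
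put
$$
v_\rho:=v-\big(v\cdot\nu_\rho(z_*)\big)\,\nu_\rho(z_*),
$$
so that $v_\rho\cdot\nu_\rho(z_*)=0$. Let
$\Lambda'=\Lambda\setminus(\Lambda_X\cup\Lambda_{X^{-1}})$. For each
$i_0\geq 1$, the pairs
$$
(ZX^ix,\;X^{-j}y),\qquad x,y\in\Lambda',\quad i_0\le i,j\le\infty,
$$
form an open neighborhood $U(i_0)$ of $z_*$ in $D_Z$. An infinite
exponent here denotes the limit point.

Locally, $\nu(F,G)$ is a smooth function of the isotropic $k$-planes
$F^{(k)}$ and $G^{(k)}$. Let $\lambda_1>\dots>\lambda_k>1$ be the
expanding eigenvalues of $\rho(X)$, and put $\lambda=\lambda_k$. The
isotropic $k$-planes transverse to the repelling one form a chart
centered at the attracting one. In exponential coordinates on this chart,
$\rho(X)$ is diagonal, with eigenvalues $\lambda_p^{-1}$ and
$(\lambda_p\lambda_q)^{-1}$ for $p<q$. The largest of these,
$\lambda^{-1}$, is simple. The same description applies to
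$\rho(X)^{-1}$. Taylor's formula gives
\begin{multline*}
v_\rho\cdot\nu_\rho(ZX^ix,X^{-j}y)\\
=b_\rho(x)\lambda^{-i}+c_\rho(y)\lambda^{-j}
+O\big(\theta^i\lambda^{-i}+\theta^j\lambda^{-j}\big).
\end{multline*}
Here $b_\rho$ and $c_\rho$ are continuous in $\rho$ and in the point of
$\Lambda'$. The constant $\theta<1$ and the implied constant are uniform
near $\rho_0$.

For $\rho_0$, the number $\lambda$ is the multiplier of $X$ on the
circle. Thus $t_1(ZX^ix)$ is comparable to $\lambda^{-i}$, and
$t_2(X^{-j}y)$ to $\lambda^{-j}$. As the partial derivatives of
$v\cdot\nu$ are positive, $b_{\rho_0}$ and $c_{\rho_0}$ are positive on
the compact set $\Lambda'$. Hence for one large $i_0$ and all $\rho$ near
$\rho_0$, the function $v_\rho\cdot\nu_\rho$ is positive on
$U(i_0)\setminus\{z_*\}$. On the compact set $D_Z\setminus U(i_0)$ it is
positive for $\rho_0$, and so for all nearby $\rho$.
\end{proof}

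\section{Obstructions to crooked domains}

It remains to prove part (1). We extract a system of inequalities which
holds for both crooked and strip deformations. Then we show that these
inequalities are too rigid to account for all of $\Prop_+$.

\subsection{Crooked, strip and monotone deformations}
Let $\Arcs$ be an arc system. Following \cite{BZ}, extend $\xi$ to the
ends of the arcs, as an equivariant positive map to isotropic flags.
Suppose that a halfplane $h$ is bounded by an arc, and that its ideal
boundary runs counterclockwise from $l$ to $r$. Put
$$
I_h:=\ival{\xi(l)}{\xi(r)} .
$$
By Lemma~\ref{lem:order}, nested halfplanes give nested intervals. If $a$
is a side of a tile $T$, let $h(a,T)$ be the halfplane bounded by $a$
which does not contain $T$. A {\em vertex assignment\/} for a cocycle $u$
is a map $a\mapsto p_a$ from $\Arcs$ to $\E$ such that
$$
p_{\gamma a}=\rho(\gamma)p_a+u(\gamma).
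$$

The {\em wing\/} $W(F)$ of an oriented flag $F$ is the positive component
of $F^{(k+1)}\setminus F^{(k)}$. Each interval $I$ has an open
{\em crooked halfspace\/} $\Half(I)\subset\V$. The only property of it
that we use is that it contains $W(F)$ for every $F\in I$; see the
Appendix.

\begin{defn}\label{def:crooked}
The cocycle $u$ is {\em crooked\/} if there are a filling arc system, an
extension of $\xi$ and a vertex assignment such that, for each tile $T$,
the crooked halfspaces
$$
p_a+\Half\big(I_{h(a,T)}\big),\qquad a\text{ a side of }T,
$$
are pairwise disjoint. The set $\Cr$ consists of the classes $\pm u$ with
$u$ crooked.
\end{defn}

The fundamental domains of \cite{BZ} are of this kind. We do not require
the resulting polyhedra to tile $\E$. Changing the sign of $u$ amounts to
using the mirror-image halfspaces $-\Half(I)$.

To define strip deformations, choose equivariantly a positive vector
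$v_x\in\xi(x)^{(1)}$ at each end $x$ of an arc. For $h$ as above put
$w(h)=v_r-v_l$. Assign a point $\tau(T)$ to each tile, so that
$\tau(T_0)=0$ for a base tile $T_0$, and
$$
\tau(T')-\tau(T)=w\big(h(a,T)\big)
$$
whenever $T$ and $T'$ are adjacent along $a$. The cocycle
$u(\gamma)=\tau(\gamma T_0)$ is a {\em strip deformation}~\cite[\S3]{BZ}.
It satisfies $\tau(\gamma T)=\rho(\gamma)\tau(T)+u(\gamma)$. The set
$\St$ consists of the classes $\pm u$ obtained from all choices.

\begin{defn}
The cocycle $u$ is {\em monotone\/} if there are a filling arc system, an
extension of $\xi$ and a vertex assignment with the following property.
Whenever distinct arcs $a,a'$ bound disjoint halfplanes $h,h'$,
\begin{equation}\label{eq:monotone}
(p_a-p_{a'})\cdot\nu(F,G)\ge0
\end{equation}
for all isotropic flags $F\in I_h$ and $G\in I_{h'}$.
\end{defn}

For $n=1$, inequalities of this kind appear in the disjointness criterion
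of Drumm and Goldman~\cite{DG}.

\begin{lemma}\label{lem:monotone}
Crooked cocycles are monotone, and so are proper strip deformations.
\end{lemma}

\begin{proof}
It suffices to check \eqref{eq:monotone} when $a$ and $a'$ are sides of
one tile $T$. Indeed, in general the arcs separating $a$ from $a'$ form a
finite chain, in which consecutive arcs are sides of a common tile. The
intervals are nested, so we may add the inequalities along the chain. In
what follows, $\nu=\nu(F,G)$.

Suppose that $u$ is crooked. By Lemma~\ref{lem:neutral},
$$
W(F)=F^{(k)}+\R_{>0}\,\nu,\qquad W(G)=G^{(k)}-\R_{>0}\,\nu .
$$
Since $F^{(k)}\oplus G^{(k)}=\nu^\perp$, it follows that
$$
W(F)-W(G)=\{v\in\V\mid v\cdot\nu>0\}.
$$
The translated wings $p_a+W(F)$ and $p_{a'}+W(G)$ lie in disjoint crooked
halfspaces. So $p_{a'}-p_a$ does not belong to $W(F)-W(G)$, and this is
\eqref{eq:monotone}.

Suppose that $u$ is a proper strip deformation. If the axis of some
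$\gamma\ne1$ crossed no arc, then $\gamma$ would preserve a tile and fix
its point $\tau$. So the arc system is filling. Let $p_a$ be the midpoint
of the points assigned to the two tiles adjacent along $a$. Then
$$
p_a-p_{a'}=\tfrac12w(h)-\tfrac12w(h').
$$
Lemma~\ref{lem:quadrant} gives $w(h)\cdot\nu(F,G)>0$ and
$w(h')\cdot\nu(G,F)>0$. Now \eqref{eq:monotone} follows from
\eqref{eq:nu}.
\end{proof}

The strength of \eqref{eq:monotone} is that it holds on an open set of
flags.

\begin{lemma}\label{lem:rigid}
Let $v\in\V$. Suppose that $v\cdot\nu(F,G)\ge0$ for all pairs of
isotropic flags near $(F_0,G_0)$, with equality at $(F_0,G_0)$. Then
$v=0$.
\end{lemma}

\begin{proof}
Put $\nu_0=\nu(F_0,G_0)$. By \eqref{eq:nu}, the function
$g\mapsto v\cdot g\nu_0$ on $\SO(2n,2n-1)$ has a local minimum at the
identity. So $v$ is orthogonal to the tangent space of the orbit of
$\nu_0$, which is $\nu_0^\perp$. It is also orthogonal to the unit vector
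$\nu_0$.
\end{proof}

\subsection{The three-holed sphere}
In this subsection $\Sigma$ is a three-holed sphere, and $(X,Y)$ is one
of the three bases $(A,B)$, $(B,C)$, $(C,A)$. The peripheral classes are
then $X$, $Y$ and $XY$. For each of the four letters $s$, let $l_s$ and
$r_s$ be the first and last points of $\Lambda_s$, in counterclockwise
order. Put
$$
J_s:=\ival{\xi(l_s)}{\xi(r_s)} .
$$
Then $\xi(x)\in J_s$ for every $x\in\Lambda_s\setminus\{l_s,r_s\}$.

A quadruple $p=(p_s)\in\V^4$ defines a cocycle $u_p$ by
$$
u_p(s)=p_s-\rho(s)p_{s^{-1}} .
$$
Adding one vector to all four points changes $u_p$ by a coboundary. We
obtain a linear map $\V^4/\V\to\HH$. Let $\Q\subset\V^4/\V$ be the closed
convex cone defined by
\begin{equation}\label{eq:Q}
(p_s-p_{s'})\cdot\nu(F,G)\ge0
\end{equation}
for all letters $s\ne s'$ and all isotropic $F\in J_s$, $G\in J_{s'}$.
Let $\T(X,Y)\subset\HH$ be the image of $\Q$. Finally, put
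$$
L(X,Y):=\operatorname{span}\big(\mu_X,\ \mu_Y,\ \mu_{XY},\
\mu_{XY^{-1}}\big)\subset\HH^* .
$$

\begin{prop}\label{prop:pants}
The cone $\T(X,Y)$ is closed. Every nonzero $u\in\T(X,Y)$ has the
following properties.
\begin{enumerate}
\item[(a)] It is nonnegative on $\Cone$, and not identically zero there.
\item[(b)] If $\mu\in\Cone$ and $\mu(u)=0$, then $\mu\in L(X,Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\in\Q$ and $u=u_p$. On $\Words$ define
$$
c(\omega):=\big(p_{\omega_0}-p_{\omega_{-1}^{-1}}\big)\cdot\nu(\omega),
\qquad
\phi(\omega):=p_{\omega_{-1}^{-1}}\cdot\nu(\omega).
$$
By \eqref{eq:shift}, $c=f_u+\phi\circ\sigma-\phi$. Hence
$$
\mu_m(u)=\int c\,dm .
$$
Call $\omega$ {\em interior\/} if neither of its endpoints is among the
eight points $l_s,r_s$. Inequality \eqref{eq:Q} gives $c(\omega)\ge0$ for
interior $\omega$, and by continuity $c\geq 0$ everywhere. Thus $u$ is
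nonnegative on $\Cone$. By Lemma~\ref{lem:rigid},
\begin{equation}\label{eq:equal}
\omega\text{ interior and }c(\omega)=0\quad\Longrightarrow\quad
p_{\omega_0}=p_{\omega_{-1}^{-1}} .
\end{equation}

Suppose that $\mu_m(u)=0$. Write $m=m_\partial+m_0$, where $m_\partial$
is the restriction of $m$ to the periodic orbits of $X^{\pm1}$,
$Y^{\pm1}$ and $(XY)^{\pm1}$. The points $l_s,r_s$ are endpoints of gaps,
so their words are eventually periodic with peripheral period. By
Poincar\'e recurrence, $m_0$-almost every word is interior.

Form the Whitehead graph of $m_0$ (compare \cite{Whitehead}). Its
vertices are the four letters. Two letters $s,s'$ are joined when
$$
m_0\big\{\omega\mid\{\omega_0,\omega_{-1}^{-1}\}=\{s,s'\}\big\}>0 .
$$
Since $c=0$ almost everywhere, \eqref{eq:equal} shows that $p_s=p_{s'}$
along every edge. So if the graph is connected, then $p=0$ in $\V^4/\V$.

Apply this first to the uniform Markov measure $m_*$ on $\Words$. It has
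no atoms and its graph is complete. So $\mu_{m_*}(u_p)>0$ for every
nonzero $p\in\Q$. This proves (a). It also shows that the closed cone
$\Q$ meets the kernel of $\V^4/\V\to\HH$ only at the origin. Therefore
its image $\T(X,Y)$ is closed.

For (b), we may assume that $\mu=\mu_m$. As $u\neq0$, the graph of $m_0$
is disconnected. Suppose that some letter $s$ is isolated. Then neither
$s$ nor $s^{-1}$ occurs in $m_0$-almost any word. So $m_0$ is carried by
powers of the other generator, and $m_0=0$.

Otherwise the graph consists of two disjoint edges, and each letter
determines its successor. There are three ways to pair the letters.
\begin{itemize}
\item
The pairing $\{X,X^{-1}\},\{Y,Y^{-1}\}$ allows only the periodic words of
$X^{\pm1}$ and $Y^{\pm1}$.
\item
The pairing $\{X^{-1},Y\},\{X,Y^{-1}\}$ allows only those of
$(XY)^{\pm1}$.
\item
The pairing $\{X^{-1},Y^{-1}\},\{X,Y\}$ allows only those of
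$(XY^{-1})^{\pm1}$.
\end{itemize}
In every case $m$ is carried by the periodic orbits of $X$, $Y$, $XY$,
$XY^{-1}$ and their inverses. Since $\mu_{\gamma^{-1}}=\mu_\gamma$, we
conclude that $\mu_m\in L(X,Y)$.
\end{proof}

Define the closed cone
$$
\T:=\T(A,B)\cup\T(B,C)\cup\T(C,A).
$$

\begin{prop}\label{prop:missing}
If $n\ge2$, then $\Prop_+$ is not contained in $\T$.
\end{prop}

\begin{proof}
We find a class $u_0\notin\T$ which is nonnegative on $\Cone$. This
suffices: $u_0+\epsilon u_+$ lies in $\Prop_+$ for all $\epsilon>0$, and
it lies outside the closed set $\T$ for small $\epsilon$.

If $\Cone$ has empty interior, let $u_0\ne0$ annihilate it. Then
$u_0\notin\T$ by Proposition~\ref{prop:pants}(a).

Suppose instead that $\Cone$ has nonempty interior. Its exterior is also
nonempty, as $\Cone$ is closed and contains no line. Since $\Gamma$ has
rank two,
$$
\dim\HH\ \ge\ 2\dim\V-\dim\V\ =\ 4n-1\ \ge\ 7 .
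$$
Each of $L(A,B)$, $L(B,C)$, $L(C,A)$ has dimension at most four, so the
complement of their union is dense and connected. This complement meets
both the interior and the exterior of $\Cone$. It therefore contains a
point $\mu\in\partial\Cone$. Let $u_0\ne0$ define a supporting hyperplane
at $\mu$, so that $u_0\geq 0$ on $\Cone$ and $\mu(u_0)=0$. Then
$u_0\notin\T$ by Proposition~\ref{prop:pants}(b).
\end{proof}

\subsection{Proper deformations which are not crooked}
We return to a general surface $\Sigma$. It may have infinitely many arc
systems. Restricting to a three-holed sphere reduces them to the three
cases just studied.

\begin{lemma}\label{lem:restrict}
Let $\Gamma_0\subset\Gamma$ be a subgroup such that $\hp/\Gamma_0$ is a
three-holed sphere. If $u$ is monotone, then its restriction to
$\Gamma_0$ lies in the cone $\T$ of $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $\Arcs$ be the arc system for $u$, and let $\Lambda_0$ be the limit
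set of $\Gamma_0$. The arcs of $\Arcs$ which separate $\Lambda_0$ project
to disjoint simple essential arcs in $\hp/\Gamma_0$, with ends in the
funnels. Since $\Arcs$ is filling, each of the three boundary geodesics
is crossed by one of them.

We claim that two non-isotopic seams occur. An essential simple arc which
is not a seam is a {\em loop\/}: it has both ends on one boundary
component and separates the other two. Loops based at different
components intersect. So at least one seam occurs, say from $A$ to $B$.
The arc which crosses $C$ cannot be a loop, because it would meet this
seam. Hence it is a second seam.

Two such seams determine one of the three Schottky bases $(X,Y)$ of
$\Gamma_0$. They have lifts $a_s\in\Arcs$, indexed by the four letters,
with $a_s=s\,a_{s^{-1}}$. These lifts bound disjoint halfplanes $h_s$,
and $\Lambda_0\cap\partial h_s$ is the set of words beginning with $s$.
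Put $p_s=p_{a_s}$. Equivariance of the vertex assignment says that the
restriction of $u$ is $u_p$. By Lemma~\ref{lem:order},
$J_s\subset I_{h_s}$. So \eqref{eq:monotone} implies \eqref{eq:Q}, and
$p\in\Q$.
\end{proof}

We can now finish the proof of the Main Theorem. Suppose that $n\geq 2$
and that $\Sigma$ is not the one-holed torus. By \S\ref{sec:arcs}, two
elements of a Schottky basis of $\Gamma$ generate the group $\Gamma_0$ of
a three-holed sphere. Let $\T$ be the cone of $\Gamma_0$, and consider
$$
\mathscr U:=\big\{u\in\Prop_+(\Gamma)\ \big|\
u|_{\Gamma_0}\notin\T\big\}.
$$
This cone is open, because $\T$ is closed. It is nonempty by
Proposition~\ref{prop:missing} and Lemma~\ref{lem:extend}.

Let $u\in\mathscr U$. By Lemma~\ref{lem:restrict}, $u$ is not monotone.
Neither is $-u$, since its Margulis invariants are negative, while those
of classes in $\T$ are nonnegative. By Lemma~\ref{lem:monotone}, the
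proper deformation $u$ belongs to neither $\Cr$ nor $\St$.
\qed

\appendix
\section{Background on flags and crooked halfspaces}

The material below is taken from Burelle and Treib~\cite{BT} and from
Burelle and \v Zager Korenjak~\cite{BZ}, where proofs may be found.

Put $N=4n-1$ and fix an orientation of $\V$. An {\em oriented flag\/} $F$
is a complete flag whose subspaces $F^{(i)}$ are oriented, with $F^{(N)}$
oriented as $\V$. A positively oriented basis $E=(e_1,\dots,e_N)$ defines
an oriented flag $F_E$. So does the opposite basis
$$
\widehat E=(e_N,-e_{N-1},e_{N-2},\dots,-e_2,e_1).
$$
Call $E$ a {\em standard basis\/} if $e_i\cdot e_{N+1-i}=(-1)^i$ and all
other inner products vanish. The {\em isotropic\/} oriented flags are the
flags $F_E$ of standard bases.

A pair $(F,G)$ is {\em oriented-transverse\/} if
$F^{(i)}\oplus G^{(N-i)}=\V$ as oriented spaces, for every $i$. A triple
$(F,G,H)$ is {\em positive\/} if
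$$
F^{(i)}\oplus G^{(j)}\oplus H^{(l)}=\V
$$
as oriented spaces whenever $i+j+l=N$. A longer tuple is positive if all
its ordered subtriples are. The {\em interval\/} $\ival FH$ is the set of
all $G$ for which $(F,G,H)$ is positive.

\begin{lemma}[{\cite{BT}, \cite[\S2]{BZ}}]\label{lem:order}
Positivity is invariant under cyclic permutations, and any two flags in a
positive tuple are oriented-transverse. The interval between two
oriented-transverse flags is open and nonempty. If $F$ and $H$ are
consecutive in a positive tuple, then inserting any $G\in\ival FH$
between them gives a positive tuple.
\end{lemma}

In particular, $\ival FH\subset\ival{F'}{H'}$ whenever $(F',F,H,H')$ is
positive.

\begin{lemma}[{\cite[\S\S2, 4]{BZ}}]\label{lem:neutral}
Every oriented-transverse pair of isotropic flags has the form
$(F_E,F_{\widehat E})$ for a standard basis $E$. The middle vector
$e_{2n}$ depends only on the pair.
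\end{lemma}

This vector is the neutral vector $\nu(F,G)$. The middle vector of
$\widehat E$ is $-e_{2n}$, which gives the second identity in
\eqref{eq:nu}.

\begin{lemma}[{\cite[\S4]{BZ}}]\label{lem:quadrant}
Let $(F,P,G,Q)$ be a positive quadruple, with $F$ and $G$ isotropic. If
$v\in P^{(1)}$ and $w\in Q^{(1)}$ are positive vectors, then
$(v-w)\cdot\nu(F,G)>0$.
\end{lemma}

Indeed, in the basis of Lemma~\ref{lem:neutral} the coordinates of $v$
are positive. Those of $w$ alternate in sign, and the middle one is
negative.

Finally, let $I=\ival{F_E}{F_{\widehat E}}$. Count the sign changes among
the $E$-coordinates of a nonzero vector, giving signs to the zero
coordinates so as to maximize the count. The vector lies in the
{\em crooked halfspace\/} $\Half(I)$ if there are fewer than $k$ changes,
or exactly $k$ changes with the last sign positive. For $n=1$ the
boundary of $\Half(I)$ is Drumm's crooked plane.

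Every $F\in I$ is spanned, with its orientation, by the columns of a
totally positive matrix $M$. A vector of the wing $W(F)$ has the form
$Mc$, where $c=(c_1,\dots,c_{k+1},0,\dots,0)$ and $c_{k+1}>0$. By the
variation-diminishing theorem \cite[Chapter~3]{Pinkus}, $Mc$ has at most
$k$ sign changes. If it has exactly $k$, its last sign is that of
$c_{k+1}$. Hence $W(F)\subset\Half(I)$.

\end{document}
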